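\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,esint,stmaryrd,a4wide}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{theorem}{section}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Cu}{\mathcal{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\Mx}{\mathcal{M}}
\newcommand{\BMO}{\mathrm{BMO}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\one}{\mathbf{1}}

\title[A measurable Weyl--Schouten theorem]{A Weyl--Schouten theorem for measurable metrics of small mean oscillation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

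\begin{abstract}
We study the existence problem for the Beltrami system
\[
Df^TDf=(\det Df)^{2/n}\,G
\]
in dimension $n\ge3$, with $G$ measurable and uniformly elliptic. For $n\ge4$ we show that local quasiconformal solutions exist if $G$ has small mean oscillation, belongs to $W^{1,q}$ for some $q>2$, and has vanishing Weyl tensor. Below $q=2$ the Weyl tensor is not defined. The previous result, by Julin, Liimatainen and Salo, required $G\in W^{1,n}\cap C^\alpha$. For $G$ uniformly close to the identity we also characterize solvability, in every dimension $n\ge3$, with no assumption on the derivatives of $G$.

The proof builds a frame whose connection form is more regular than the metric, although only a quantity of order zero is small. This resembles Schikorra's fractional lifting theorem for surfaces.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $U\subset\R^n$ be open and let $g$ be a \emph{$\Lambda$-metric} on $U$, that is, a measurable field of symmetric matrices with $\Lambda^{-1}I\le g\le\Lambda I$. We call $g$ \emph{conformally flat} if near every point some quasiconformal map $f$ solves the Beltrami system
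\begin{equation}\label{eq:beltrami}
Df^TDf=(\det Df)^{2/n}\,G\quad\text{a.e.},\qquad G:=(\det g)^{-1/n}g.
\end{equation}
For $n=2$ every $\Lambda$-metric is conformally flat, by Morrey's measurable Riemann mapping theorem \cite{Mo}. For $n\ge3$ the system is overdetermined, and local solutions are unique up to M\"obius transformations. The obstruction to their existence is
\[
\Cu(g):=\begin{cases}\text{the Weyl tensor, of order }\ell:=2,&\text{if }n\ge4,\\
\text{the Cotton tensor, of order }\ell:=3,&\text{if }n=3.\end{cases}
\]
In coordinates, with all indices lowered,
\begin{equation}\label{eq:form}
\Cu(g)=A(g)\,\partial^\ell g+\mathcal P(g)=\partial\big(A(g)\,\partial^{\ell-1}g\big)+\mathcal P'(g).
\end{equation}
Here $A$ is a polynomial in $g$ and $g^{-1}$. The terms $\mathcal P,\mathcal P'$ are polynomials in $g,g^{-1},\partial g,\dots,\partial^{\ell-1}g$, with exactly $\ell$ derivatives in each monomial. The second expression defines the Weyl tensor as a distribution for $\Lambda$-metrics in $W^{1,2}$, the class of Geroch and Traschen \cite{GT}. It defines the Cotton tensor for $\Lambda$-metrics in $W^{2,3/2}$.

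The following theorem is classical for smooth metrics and goes back to Cotton, Weyl and Schouten. Part (a) is due to Liimatainen and Salo \cite{LS}, and part (b) to Julin, Liimatainen and Salo \cite{JLS}.

\begin{theorem}\label{th:known}
Let $n\ge3$ and $\Cu(g)=0$. Then $g$ is conformally flat if
\begin{enumerate}
\item[(a)] $g\in C^r$ for some $r>\ell-1$, or
\item[(b)] $n\ge4$ and $g\in W^{1,n}\cap C^\alpha$ for some $\alpha>0$.
\end{enumerate}
\end{theorem}

It is a long-standing problem of geometric function theory to find an existence theory for \eqref{eq:beltrami} when $n\ge3$ and $G$ is rough; see \cite[Chapter 2]{IM} and \cite{Ma}. Theorem~\ref{th:known} is the strongest result in this direction that we know of. It concerns metrics whose flat charts are $C^1$ and whose first derivatives have at least the scale-invariant integrability. Comparable hypotheses appear in the rough Newlander--Nirenberg theorem of Hill and Taylor \cite{HT} and in the construction of harmonic coordinates by Martino and Rivi\`ere \cite{MR}.

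We remove both restrictions. Write $F_B$ for the mean of $F$ over a ball $B$, and $[F]_{\BMO(U)}:=\sup_{B\subset U}\fint_B|F-F_B|$. Our main result is the following.

\begin{theorem}\label{th:sobolev}
For $n\ge3$, $\Lambda\ge1$ and $q>\ell$ there is $\delta>0$ with the following property. Let $g$ be a $\Lambda$-metric on $U$ with $[g]_{\BMO(U)}\le\delta$ and
\[
g\in W^{1,q}_\loc(U)\ \text{ if }n\ge4,\qquad g\in W^{2,q/2}_\loc(U)\ \text{ if }n=3.
\]
If $\Cu(g)=0$ in the sense of distributions, then $g$ is conformally flat.
\end{theorem}

The $\BMO$ condition holds locally whenever $g$ has vanishing mean oscillation, for instance if $g$ is continuous or in $W^{1,n}$. So in Theorem~\ref{th:known}(b) the H\"older continuity can be dropped. Alternatively, if continuity is kept, the exponent $n$ can be replaced by any $q>2$.

Theorem~\ref{th:sobolev} follows from a statement in which $g$ has no derivatives at all.

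\begin{theorem}\label{th:limit}
For $n\ge3$, $\Lambda\ge1$ and $t_0>1$ there is $\delta>0$ with the following property. Let $g_j$ be smooth $\Lambda$-metrics on $U$ with $[g_j]_{\BMO(U)}\le\delta$. If $g_j\to g$ almost everywhere and $\Cu(g_j)\to0$ in $L^{t_0}_\loc(U)$, then $g$ is conformally flat.
\end{theorem}

For $n\ge4$ the exponent $t_0$ may be far below the scale-invariant one, which is $n/2$. For small dilatation the condition is also necessary.

\begin{corollary}\label{co:iff}
For $n\ge3$ and $t_0>1$ there are $\delta_0,\delta_1>0$ such that, for every measurable metric $G$ with $\det G=1$ and $\|G-I\|_{L^\infty}\le\delta_0$, the following are equivalent.
\begin{enumerate}
\item[(i)] The system \eqref{eq:beltrami} has a quasiconformal solution near every point.
\item[(ii)] Near every point, $G$ is the a.e.\ limit of smooth metrics $G_j$ with $\|G_j-I\|_{L^\infty}\le\delta_1$ and $\Cu(G_j)\to0$ in $L^{t_0}$.
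\end{enumerate}
\end{corollary}

These results have the following limits.
\begin{itemize}
\item We do not know whether the smallness of the mean oscillation can be removed. Arbitrary $\Lambda$-metrics are not covered.
\item The endpoint $q=\ell$ is not covered. For $n\ge4$ the theorem fails below $q=2$ if the equation is read almost everywhere. The cone $dr^2+b^2r^2d\varphi^2+dx_3^2+\dots+dx_n^2$, with $b\ne1$ close to $1$, is uniformly close to $I$, lies in $W^{1,q}_\loc$ for all $q<2$, and is flat off its axis. It is not conformally flat at the axis, because its holonomy is a nontrivial rotation.
\end{itemize}

The proof has a parallel in Schikorra's work \cite{S} on surfaces. H\'elein's construction of conformal coordinates \cite{H} uses a Coulomb frame and asks the Gauss map to be small in $W^{1,2}$. The lifting theorem of \cite{S} shows that smallness in $W^{\sigma,2/\sigma}$, $\sigma>\frac12$, is enough. In the right gauge the connection form is more regular than the data, and the quadratic term in its equation is absorbed by a scale-invariant norm of lower order.

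Here a similar absorption takes place at order zero, where the scale $W^{\sigma,n/\sigma}$ ends in $\BMO$. The estimates have to be different, since no scale-invariant norm of $\partial g$ is available and the conformal factor is itself part of the gauge. The outcome is the next theorem. We write $B_r=B(0,r)$.

\begin{theorem}\label{th:gauge}
Let $n\ge3$, $\Lambda\ge1$, $1<s<t_0\le\frac n{n-1}$ and $n<m<\infty$. There are $\delta,r_0,C>0$ with the following property. Let $g$ be a smooth $\Lambda$-metric on $B_4$ with $[g]_{\BMO(B_4)}\le\delta$, and let $\tau>\|\Cu(g)\|_{L^{t_0}(B_2)}$. Then there are an orientation-preserving diffeomorphism $u$ of $\R^n$ with $u(0)=0$ and a smooth metric $h$ on $\R^n$ such that:
\begin{enumerate}
\item[(i)] $u^*h$ is conformal to $g$ on $B_2$, the coordinate functions are $h$-harmonic, and $h^{11}=1$;
\item[(ii)] $Du$, $D(u^{-1})$, $h$ and $h^{-1}$ have $L^m$-norm at most $C$ on every unit ball;
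\item[(iii)] on $B_{r_0}$ we have $\sum_{i=1}^\ell|\partial^ih|^{\ell/i}\le H'+H''$, where
\[
\|H'\|_{L^{2n}(B_{r_0})}\le C,\qquad\|H''\|_{L^s(B_{r_0})}+\|\Cu(h)\|_{L^s(B_{r_0})}\le C\tau.
\]
\end{enumerate}
\end{theorem}

The gauge in (i) is a variant of the $n$-harmonic coordinates of \cite{LS,JLS}, where the ellipticity of $\Cu$ in such a gauge was found, and of the harmonic coordinates of \cite{DK}. We take only one coordinate to be $n$-harmonic and obtain the others from a linear equation. This keeps their differentials independent at all scales. Our absorption step is a version for frames of the Gagliardo--Nirenberg inequality with a $\BMO$ term \cite{St}, in the pointwise style of \cite{MS}.

Section~\ref{s:ingredients} states the four propositions on which everything depends. We deduce Theorem~\ref{th:gauge} from them in Section~\ref{s:proofgauge}, and the main results in Section~\ref{s:limits}. Sections~\ref{s:frame}--\ref{s:interpolation} prove the propositions. The facts on $\BMO$ that we quote are collected in Appendix~\ref{s:bmo}.

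\section{Main technical ingredients}\label{s:ingredients}

We write $\|F\|_{p,B}:=(\fint_B|F|^p)^{1/p}$ and $M_sF:=(M|F|^s)^{1/s}$, where $M$ is the Hardy--Littlewood maximal operator. \emph{Periodic} means $8\Z^n$-periodic, with cell $Q=[-4,4]^n$. Constants $C$ depend on $n$, $\Lambda$ and the exponents. They never depend on the parameters $\eps,\tau$ below or on derivatives of $g$.

Let $g$ be a smooth $\Lambda$-metric on $\R^n$ and let $u$ be a diffeomorphism of $\R^n$. Put
\[
\lambda:=\log|du^1|_g,\qquad\tilde g:=e^{2\lambda}g.
\]
The Gram--Schmidt process turns $du^1,\dots,du^n$ into a $\tilde g$-orthonormal coframe
\begin{equation}\label{eq:coframe}
\theta=L\,du=e^\lambda E\,dx.
\end{equation}
Here $E^TE=g$, and $L$ is lower triangular with positive diagonal and first row $(1,0,\dots,0)$. The dual frame is $X_c=e^{-\lambda}\sum_i(E^{-1})^i_c\,\partial_i$, so $|XF|$ is comparable to $e^{-\lambda}|\nabla F|$. The metric $h:=(L^TL)\circ u^{-1}$ satisfies $u^*h=\tilde g$ and $h^{11}=1$.

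The first ingredient provides a frame that is almost constant on every ball. No curvature assumption enters.

\begin{proposition}\label{pr:frame}
For $m<\infty$ and $\eps\in(0,1)$ there is $\delta>0$ with the following property. Let $g$ be a smooth periodic $\Lambda$-metric with $[g]_{\BMO}\le\delta$. Then there is an orientation-preserving diffeomorphism $u$, with $u(0)=0$ and $u-\mathrm{id}$ periodic, whose components are $\tilde g$-harmonic, such that:
\begin{enumerate}
\item[(a)] $[\lambda]_{\BMO}\le\eps$, and $N:=|Du|+|(Du)^{-1}|+e^{|\lambda|}$ satisfies $\|N\|_{L^m(Q)}\le C$;
\item[(b)] for every ball $B$ there are constant invertible matrices $L^B,E^B$ with $(E^B)^TE^B=g_B$ and
\[
\|L(L^B)^{-1}-I\|_{m,B}+\|E-E^B\|_{m,B}\le\eps.
\]
\end{enumerate}
\end{proposition}

In the rest of this section $g$ and $u$ are as in Proposition~\ref{pr:frame}, with $m\ge2n$. The connection form of $\theta$ is a linear function of the matrices
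\[
\beta_c:=(X_cL)L^{-1},\qquad k_c:=\beta_c+\beta_c^T.
\]
As $\beta_c$ is lower triangular, $\beta$ and $k$ determine each other linearly. We set
\[
z:=k,\ \ \kappa:=|k|\quad\text{if }\ell=2,\qquad\quad z:=(X_bk_c)_{b,c},\ \ \kappa:=|k|+|z|^{1/2}\quad\text{if }\ell=3.
\]
The second ingredient is an elliptic system for $z$.

\begin{proposition}\label{pr:system}
There are a finite-dimensional space $\V$ and linear maps $\D^c$ on $\V$, depending only on $n$, such that $\D(\xi):=\sum_c\xi_c\D^c$ is injective for all $\xi\in\R^n\setminus\{0\}$, the function $z$ takes values in $\V$, and $\D(X):=\sum_c\D^cX_c$ satisfies
\begin{equation}\label{eq:system}
|\D(X)z|\le C\kappa^\ell+Ce^{-\ell\lambda}|\Cu(g)|.
\end{equation}
Moreover, for an absolute constant $\gamma$,
\begin{equation}\label{eq:hbounds}
\sum_{i=1}^\ell|\partial^ih|^{\ell/i}\circ u\le CN^\gamma\big(|\nabla z|+e^\lambda\kappa^\ell\big),\qquad|\Cu(h)|\circ u\le CN^\gamma|\Cu(g)|.
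\end{equation}
\end{proposition}

The curvature is small only in a low Lebesgue space, while we need the limit to lie in a high one. To treat both at once, fix $1<s<t\le\frac n{n-1}$, and for $\tau>0$ put
\[
\|F\|_\tau:=\inf\big\{\|F'\|_{L^{4n}(\R^n)}+\tau^{-1}\|F''\|_{L^t(\R^n)}:\ F=F'+F''\big\}.
\]
This norm is monotone in $|F|$. A sublinear operator bounded on $L^t$ and on $L^{4n}$ is bounded for $\|\cdot\|_\tau$, uniformly in $\tau$.

\begin{proposition}\label{pr:cz}
If $\eps$ is small enough, then for all $\tau>0$ and $\zeta\in C_c^\infty(\R^n,\V)$,
\[
\|\nabla\zeta\|_\tau\le C\|e^\lambda\D(X)\zeta\|_\tau.
\]
\end{proposition}

The last ingredient makes the nonlinearity in \eqref{eq:system} small compared with the leading term.

\begin{proposition}\label{pr:interpolation}
If $\eps$ is small enough, then for all $x\in\R^n$ and $0<R\le1$,
\[
\kappa(x)^\ell\le C\eps^{1/2}\,M_s\big(\one_{B(x,R)}\,e^{-\lambda}|\nabla z|\big)(x)+CR^{-2\ell}.
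\]
\end{proposition}

\section{Proof of the gauge theorem, Theorem~\ref{th:gauge}}\label{s:proofgauge}

\begin{proof}[Proof of Theorem~\ref{th:gauge}]
Take $\chi_0\in C_c^\infty(B_3,[0,1])$ equal to $1$ on $B_2$. Replace $g$ by $\chi_0g+(1-\chi_0)g_{B_4}$ on $Q$ and extend periodically. This is a smooth $\Lambda$-metric which agrees with the old one on $B_2$. Its $\BMO$-seminorm is at most $C\delta$. Indeed, on a ball $B$ of radius $r\le\frac14$ meeting $B_3$, the cutoff adds at most $Cr\fint_B|g-g_{B_4}|\le C\delta r\log\frac2r$ to the mean oscillation. On larger balls we use $\int_{B_4}|g-g_{B_4}|\le C\delta$.

Fix $t\in(s,t_0)$. We apply Proposition~\ref{pr:frame} with a small $\eps$ and with a large exponent $m_1$ in place of $m$. The exponent $m_1$ depends only on $n,s,t,t_0,m$, and is chosen so that the powers of $N$ in the H\"older inequalities below are integrable.

Assertion (i) holds by construction. We have $|L|+|L^{-1}|\le CN^2$ and $\det Du\le N^n$, and $u(Q)$ is a fundamental domain for $8\Z^n$. So (ii) follows from Proposition~\ref{pr:frame}(a) by a change of variables. By Morrey's embedding there is $r_0>0$, independent of $g$, with $u^{-1}(B_{r_0})\subset B_{1/2}$.

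For (iii) we estimate
\[
\Phi(r):=\|\one_{B_r}\nabla z\|_\tau,\qquad1\le r\le2,
\]
which is bounded because $z$ is smooth. Let $1\le r<r'\le2$ and $R:=(r'-r)/2$. By Lemma~\ref{la:bmo}(c), the operator $F\mapsto e^\lambda M_s(e^{-\lambda}F)$ is bounded on $L^t$ and on $L^{4n}$. Hence Proposition~\ref{pr:interpolation} gives
\begin{equation}\label{eq:kappa}
\|\one_{B_{r+R}}\,e^\lambda\kappa^\ell\|_\tau\le C\eps^{1/2}\Phi(r')+CR^{-2\ell}.
\end{equation}
Choose $\chi\in C_c^\infty(B_{r+R},[0,1])$ equal to $1$ on $B_r$, with $|\nabla\chi|\le C/R$. We have
\[
R^{-1}|z|\le R^{-1}\kappa^{\ell-1}\le e^\lambda\kappa^\ell+e^{(1-\ell)\lambda}R^{-\ell}.
\]
Together with \eqref{eq:system} this gives
\[
|e^\lambda\D(X)(\chi z)|\le C\one_{B_{r+R}}\Big(e^\lambda\kappa^\ell+e^{(1-\ell)\lambda}R^{-\ell}+e^{(1-\ell)\lambda}|\Cu(g)|\Big).
\]
The second term has $L^{4n}$-norm at most $CR^{-\ell}$. The third has $L^t$-norm at most $C\|\Cu(g)\|_{L^{t_0}(B_2)}\le C\tau$. From Proposition~\ref{pr:cz} and \eqref{eq:kappa} we obtain
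\[
\Phi(r)\le C\eps^{1/2}\Phi(r')+C(r'-r)^{-2\ell}.
\]
Fix $\eps$ so that $C\eps^{1/2}\le\frac12$. Iterating along the radii $r_i=2-\vartheta^i$, with $\vartheta\in(0,1)$ and $2\vartheta^{2\ell}>1$, gives $\Phi(1)\le C$. Proposition~\ref{pr:interpolation} with $R=\frac12$ now also bounds $\|\one_{B_{1/2}}e^\lambda\kappa^\ell\|_\tau$. Thus on $B_{1/2}$,
\[
|\nabla z|+e^\lambda\kappa^\ell\le F'+F'',\qquad\|F'\|_{L^{4n}}\le C,\quad\|F''\|_{L^t}\le C\tau.
\]
Put $H':=(CN^\gamma F')\circ u^{-1}$ and $H'':=(CN^\gamma F'')\circ u^{-1}$. Since $2n<4n$ and $s<t<t_0$, assertion (iii) follows from \eqref{eq:hbounds}, a change of variables and H\"older's inequality.
\end{proof}

\section{Limits of almost conformally flat metrics: Proof of Theorems~\ref{th:sobolev} and~\ref{th:limit}}\label{s:limits}

We begin with the algebraic fact behind the ellipticity of $\Cu$. It is the analogue for our gauge of a computation in \cite{LS}.

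\begin{lemma}\label{la:symbol}
Let $\xi\in\R^n\setminus\{0\}$ and let $S$ be a symmetric matrix with
\[
S_{11}=0,\qquad S\xi=\tfrac12(\tr S)\,\xi,\qquad A(I)\big(\xi^{\otimes\ell}\otimes S\big)=0.
\]
Then $S=0$.
\end{lemma}

\begin{proof}
Let $\nu=\xi/|\xi|$. Up to a nonzero factor, the symbol of the linearized curvature tensor is the Kulkarni--Nomizu product $(\xi\otimes\xi)\owedge S$. We claim that
\begin{equation}\label{eq:KN}
(\xi\otimes\xi)\owedge S=P\owedge I,\qquad\text{with $P$ symmetric and }P|_{\nu^\perp}=0.
\end{equation}
If $n\ge4$, the third assumption says that the Weyl part of the left side vanishes, so $P$ exists. The left side is zero on $\nu^\perp$, and $P\mapsto P\owedge I$ is injective in dimension $n-1\ge3$. Hence $P|_{\nu^\perp}=0$. If $n=3$, then $P$ always exists, and the third assumption reads $\xi_aP_{bc}=\xi_bP_{ac}$. This again gives $P|_{\nu^\perp}=0$.

Evaluating \eqref{eq:KN} on $(\nu,v,\nu,w)$ with $v,w\perp\nu$ shows that $S$ is a multiple $\phi I$ of the identity on $\nu^\perp$. The second assumption then forces $S=\phi\,(I+(n-2)\nu\otimes\nu)$. Finally $0=S_{11}=\phi\,(1+(n-2)\nu_1^2)$.
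\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:limit}]
We may assume $t_0\le\frac n{n-1}$. After a translation and a dilation, it suffices to find a solution near $0$ when $\overline{B_4}\subset U$. Fix $s\in(1,t_0)$, let $s'=s/(s-1)$, and take $m$ large in terms of $n$ and $s$. Theorem~\ref{th:gauge}, applied to $g_j$ with $\tau_j:=\|\Cu(g_j)\|_{L^{t_0}(B_2)}+1/j\to0$, gives $u_j$ and $h_j$. We pass to subsequences without further mention.

\emph{Step 1: the limit metric.} The $h_j$ are bounded in $W^{\ell,s}(B_{r_0})$. So $h_j\rightharpoonup h$ in that space, and $\partial^ih_j\to\partial^ih$ a.e.\ for $i<\ell$. Since $H_j''\to0$ in $L^s$ and $H_j'$ is bounded in $L^{2n}$, we have
\[
h\in W^{\ell,2n}(B_{r_0})\subset C^{\ell-1}.
\]
By Fatou's lemma $h^{-1}\in L^m$. The least eigenvalue of $h$ is Lipschitz and $m>n$, so this eigenvalue has no zero. Thus $h$ is a metric, and it inherits $h^{11}=1$ and the harmonicity of the coordinates.

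In the first expression in \eqref{eq:form}, the polynomials in $h_j,h_j^{-1}$ converge a.e.\ and are bounded in $L^{2s'}$. Hence they converge in $L^{s'}$. The products of derivatives of $h_j$ are bounded in $L^s$ by (iii), and they converge weakly to the same products for $h$. Therefore $\Cu(h_j)\to\Cu(h)$ in distributions, and $\Cu(h)=0$.

\emph{Step 2: $h$ is smooth.} Differentiate $h^{11}=1$ exactly $\ell$ times and the harmonicity condition $\ell-1$ times, and add the equation $\Cu(h)=0$. We obtain a system
\[
\mathcal S(h)\,\partial^\ell h=\mathcal T(h,\partial h,\dots,\partial^{\ell-1}h)
\]
with $\mathcal S,\mathcal T$ smooth. At any given point, a lower triangular linear change of coordinates that fixes the first coordinate makes $h=I$. It preserves all three conditions. So the symbol is injective by Lemma~\ref{la:symbol}. The coefficients are Lipschitz and the right side is in $W^{1,2n}$. Interior $L^p$-estimates for difference quotients give $h\in W^{\ell+1,2n}_\loc$, and by induction $h\in C^\infty$. By the classical Weyl--Schouten theorem there is an orientation-preserving local diffeomorphism $\varphi$ near $0$ which pulls back the Euclidean metric to a multiple of $h$.

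\emph{Step 3: the limit map.} By (ii), $u_j$ and $u_j^{-1}$ converge locally uniformly to a homeomorphism $u$ and its inverse, and $Du_j\rightharpoonup Du$ in $L^m_\loc$. Choose $r_1<1$ with $u_j(B_{r_1})\subset B_{r_0/2}$ for all $j$. Changing variables and using (ii), we see that $(h_j-h)\circ u_j\to0$ in $L^{4n}(B_{r_1})$. Hence $h_j\circ u_j\to h\circ u$ in this space. Consider
\[
K_j:=(h_j\circ u_j)^{1/2}\,Du_j\,g_j^{-1/2},\qquad K:=(h\circ u)^{1/2}\,Du\,g^{-1/2}.
\]
Then $K_j\rightharpoonup K$ in $L^n(B_{r_1})$. By the weak continuity of the Jacobian, $\det K_j\rightharpoonup\det K$ in $L^1(B_{r_1})$. By (i), each $K_j$ is a positive multiple of a rotation, so $|K_j|^n=n^{n/2}\det K_j$ in the Hilbert--Schmidt norm. Lower semicontinuity gives
\[
\int_{B_{r_1}}\big(|K|^n-n^{n/2}\det K\big)\le0.
\]
The integrand is nonnegative and vanishes only on nonnegative multiples of rotations. So $u^*h$ is a.e.\ a multiple of $g$ and $\det Du\ge0$. In particular the homeomorphism $u$ is quasiconformal on $B_{r_1}$, and $f:=\varphi\circ u$ solves \eqref{eq:beltrami} near $0$.
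\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:sobolev}]
Denote by $F^r$ the mollification of $F$ at scale $r$. On any ball compactly contained in $U$ and for small $r$, the $g^r$ are $\Lambda$-metrics with $\BMO$-seminorm at most $\delta$, and $g^r\to g$ a.e. By Theorem~\ref{th:limit} it suffices to show $\Cu(g^r)\to0$ in $L^{q/\ell}_\loc$. All norms below are local.

We have $\partial g\in L^q$; for $n=3$ this is the Gagliardo--Nirenberg inequality. Put $b:=A(g)\in W^{1,q}$ and $F:=\partial^{\ell-1}g\in L^{q/(\ell-1)}$. Since $\Cu(g)^r=0$, \eqref{eq:form} gives
\[
\Cu(g^r)=\partial\big(bF^r-(bF)^r\big)+\partial\big((A(g^r)-b)F^r\big)+\big(\mathcal P'(g^r)-\mathcal P'(g)^r\big).
\]
The first term tends to $0$ in $L^{q/\ell}$ by the Friedrichs commutator lemma \cite[Lemma II.1]{DL}. For the second, use the product rule together with
\[
A(g^r)\to b\ \text{ in }W^{1,q},\qquad\|A(g^r)-b\|_{L^q}=O(r),\qquad r\,\partial F^r\to0\ \text{ in }L^{q/(\ell-1)}.
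\]
Both parts of the third term tend to $\mathcal P'(g)$ in $L^{q/\ell}$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{co:iff}]
For small $\delta_1$, (ii) implies (i) by Theorem~\ref{th:limit} with $\Lambda=2$.

Conversely, let $f$ be a quasiconformal solution and let $\eta>0$. If $\delta_0$ is small and $R$ is large, then whenever $B(x,Rr)$ lies in the domain of $f$ there is a similarity $T$ with
\[
|f-T|\le\eta r|DT|\quad\text{on }B(x,r).
\]
Indeed, consider quasiconformal embeddings of balls $B_{R_j}$, $R_j\to\infty$, with dilatations tending to $1$, normalized by $f_j(0)=0$ and $|f_j(e_1)|=1$. A subsequence converges locally uniformly to a $1$-quasiconformal map of $\R^n$ \cite{V}, which is a similarity by Liouville's theorem.

It follows that $|Df^r(x)-DT|\le C\eta|DT|$. So $f^r$ is a local diffeomorphism, and
\[
G_r:=|\det Df^r|^{-2/n}(Df^r)^TDf^r
\]
is smooth, with $\Cu(G_r)=0$ and $|G_r-I|\le C\eta\le\delta_1$ for small $\eta$. Since $\det Df>0$ a.e., we have $G_r\to G$ a.e.
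\end{proof}

\section{A frame of small mean oscillation: Proof of Proposition~\ref{pr:frame}}\label{s:frame}

We consider the equation
\begin{equation}\label{eq:plap}
\dv\mathbf a(\nabla v)=0,\qquad\mathbf a(\xi):=w\sqrt{\det g}\;|\xi|_g^{p-2}g^{-1}\xi,
\end{equation}
in two cases: (I) $p=n$ and $w=1$; (II) $p=2$ and $w$ is smooth and positive. Say that $v$ is \emph{$\eta$-affine} on a ball $B$ if, for some $\xi\ne0$,
\[
\int_Bw\,|\nabla v-\xi|^p\le\eta^p|\xi|^p\int_Bw.
\]
This property passes to smaller scales, by a perturbation argument of Campanato type.

\begin{lemma}\label{la:decay}
There are $\vartheta,\eta_0\in(0,\frac14)$, depending only on $n$ and $\Lambda$, such that for every $\eta\in(0,\eta_0]$ there is $\delta'>0$ with the following property. If $[g]_{\BMO}+[\log w]_{\BMO}\le\delta'$, and $v$ solves \eqref{eq:plap} and is $\eta$-affine on $B(x,r)$, then $v$ is $\eta$-affine on $B(x,\vartheta r)$.
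\end{lemma}

\begin{proof}
For constant $g$ and $w$, solutions on $B_1$ satisfy
\begin{equation}\label{eq:osc}
\operatorname*{osc}_{B_\vartheta}\nabla v\le C_0\vartheta^\alpha\inf_\xi\|\nabla v-\xi\|_{p,B_1},\qquad0<\vartheta\le\tfrac14,
\end{equation}
with $C_0$ and $\alpha>0$ depending on $n,\Lambda$. This is the excess decay estimate for $p$-harmonic functions; see \cite[Theorem 3.1]{DM}. Fix $\vartheta$ with $C_0\vartheta^\alpha\le\frac14$.

Suppose the claim fails for some $\eta$. We get counterexamples $g_j,w_j,v_j,\xi_j$ on $B_1$, with seminorms tending to $0$. We normalize $|\xi_j|=1$ and $(v_j)_{B_1}=(\log w_j)_{B_1}=0$. Along a subsequence, $\xi_j\to\xi$, the $g_j$ converge a.e.\ to a constant $g_0$, and $w_j^{\pm1}\to1$ in every $L^a(B_1)$, $a<\infty$.

In case (I), $v_j\rightharpoonup v$ in $W^{1,n}$ and $v_j\to v$ in $L^n$. In case (II), $v_j$ is bounded in $W^{1,a}$ for all $a<2$. So $v_j\to v$ in $L^a$ for some $a>2$, and $w_j^{1/2}\nabla v_j\rightharpoonup\nabla v$ in $L^2$. In this case we can pass to the limit in the linear equation, and $v$ is smooth in $B_1$.

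In both cases we test with $\chi(v_j-v)$, where $0\le\chi\in C_c^\infty(B_1)$. Monotonicity gives
\[
c\int\chi w_j|\nabla v_j-\nabla v|^p\le-\int(v_j-v)\,\mathbf a_j(\nabla v_j)\cdot\nabla\chi-\int\chi\,\mathbf a_j(\nabla v)\cdot(\nabla v_j-\nabla v),
\]
and the right side tends to $0$. Hence $v$ solves the equation for $g_0$ in case (I) as well.

By lower semicontinuity, $\|\nabla v-\xi\|_{p,B_1}\le\eta$. Let $\xi':=\nabla v(0)$. By \eqref{eq:osc} we have $|\xi'|\ge1-C\eta\ge\frac12$ if $\eta_0$ is small, and $|\nabla v-\xi'|\le\eta/4$ on $B_\vartheta$. So $v_j$ is $\eta$-affine on $B_\vartheta$ for large $j$, a contradiction.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{pr:frame}]
We write $o(1)$ for quantities that tend to $0$ with $\delta$, uniformly in $g$ and in the ball considered.

\emph{Step 1: periodic solutions.} Suppose that $w$ is periodic with $[\log w]_{\BMO}=o(1)$, normalized by $(\log w)_Q=0$. For $\xi\ne0$ let $v$ be the solution of \eqref{eq:plap} with $v-\xi\cdot x$ periodic and $v(0)=0$, obtained by minimization. Let $\mathbf a_0$ be the flux for the constant coefficients $g_Q$ and $w=1$. Testing with $v-\xi\cdot x$ gives
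\[
c\int_Qw|\nabla v-\xi|^p\le\int_Q|\mathbf a(\xi)-\mathbf a_0(\xi)|\,|\nabla v-\xi|.
\]
By H\"older's inequality and Lemma~\ref{la:bmo}(b),
\begin{equation}\label{eq:top}
\int_Qw|\nabla v-\xi|^p=o(1)\,|\xi|^p.
\end{equation}
So $v$ is $o(1)$-affine on all balls of radius at least $1$. By Lemma~\ref{la:decay} it is $o(1)$-affine on all balls $B(x,\vartheta^j)$. Since $w_B\,(w^{-1})_B\le C$, we conclude that for every ball $B$
\begin{equation}\label{eq:relosc}
(\nabla v)_B\ne0,\qquad\|\nabla v-(\nabla v)_B\|_{1,B}\le o(1)\,|(\nabla v)_B|.
\end{equation}

In particular $|(\nabla v)_{B(x,r/2)}|\ge(1-o(1))\,|(\nabla v)_{B(x,r)}|$. As the coefficients are smooth, $v\in C^{1,\alpha}$ with $\alpha=\alpha(n,\Lambda)>0$; for case (I) see \cite{T}. If $\nabla v(x)=0$, then $|(\nabla v)_{B(x,r)}|=O(r^\alpha)$, which contradicts the previous inequality when $\delta$ is small. So $\nabla v$ has no zeros, and $v$ is smooth.

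\emph{Step 2: the conformal factor.} Let $u^1$ be the solution in case (I) with $\xi=e_1$. Then $\lambda=\log|du^1|_g$ is smooth and periodic. By \eqref{eq:relosc}, on each ball $B$ the function $\lambda$ is within $o(1)$ of a constant outside a set of measure $o(1)|B|$. Lemma~\ref{la:bmo}(a) gives $[\lambda]_{\BMO}=o(1)$. Together with \eqref{eq:top} this yields $\|e^{|\lambda|}\|_{L^m(Q)}\le C$.

\emph{Step 3: the coordinates.} For $w$ a constant multiple of $e^{(n-2)\lambda}$, the equation in case (II) is $\Delta_{\tilde g}v=0$, and $u^1$ solves it. Let $u^a$ be its solution with $\xi=e_a$. By linearity, Step 1 applies to $v=\xi\cdot u$ for every $\xi\ne0$. So $Du(x)$ and $(Du)_B$ are invertible for all $x$ and $B$. As $u-\mathrm{id}$ is periodic, $u$ is a proper local diffeomorphism of degree one, hence an orientation-preserving diffeomorphism.

Put $V:=((Du)_B)^{-1}Du$. Taking for $\xi$ the rows of $((Du)_B)^{-1}$ in \eqref{eq:relosc}, we find
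\begin{equation}\label{eq:V}
\|V-I\|_{1,B}=o(1).
\end{equation}
With operator norms, $d(P,P'):=\log\max\{\|P^{-1}P'\|,\|P'^{-1}P\|\}$ is a pseudometric on invertible matrices. Fix $B$ and let $\phi:=d((Du)_B,Du)$. On any ball $B'$, the triangle inequality and \eqref{eq:V} for $B'$ show that $\phi$ is within $o(1)$ of the constant $d((Du)_B,(Du)_{B'})$ outside a set of measure $o(1)|B'|$. By Lemma~\ref{la:bmo}(a), $[\phi]_{\BMO}=o(1)$. Taking $B'=B$ we also get $\phi_B=o(1)$. Hence, for small $\delta$,
\begin{equation}\label{eq:Vinv}
\|V\|_{4m,B}+\|V^{-1}\|_{4m,B}\le C.
\end{equation}
For a fixed ball $B\supset Q$ we have $(Du)_B=I+o(1)$ by \eqref{eq:top}. This proves (a).

\emph{Step 4: the frame.} For $P$ invertible and $\Gamma$ positive definite, let $\mathcal L(P,\Gamma)$ be the unique lower triangular matrix with positive diagonal such that $(\mathcal LP)^T\mathcal LP=\Gamma$. It depends continuously on $(P,\Gamma)$. Define
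\[
L^B:=\mathcal L\big((Du)_B,e^{2\lambda_B}g_B\big),\qquad E^B:=e^{-\lambda_B}L^B(Du)_B,\qquad\hat L:=L(L^B)^{-1}.
\]
Then $(E^B)^TE^B=g_B$, so $E^B$ stays in a compact set of invertible matrices. By \eqref{eq:coframe},
\begin{equation}\label{eq:hatL}
\hat L\,E^BV=e^{\lambda-\lambda_B}E,\qquad\text{hence}\qquad\hat L=\mathcal L\big(E^BV,e^{2(\lambda-\lambda_B)}g\big).
\end{equation}
Outside a subset of $B$ of measure $o(1)|B|$, the triple $(V,\lambda,g)$ is within $o(1)$ of $(I,\lambda_B,g_B)$. Since $\mathcal L(E^B,g_B)=I$, we have $\hat L=I+o(1)$ and $E=E^B+o(1)$ there. Moreover $E$ is bounded, and $\|\hat L\|_{2m,B}\le C$ by \eqref{eq:Vinv} and \eqref{eq:hatL}. H\"older's inequality gives (b).
\end{proof}

\section{The structure equations: Proof of Proposition~\ref{pr:system} and Proposition~\ref{pr:cz}}\label{s:system}

\begin{proof}[Proof of Proposition~\ref{pr:system}]
We work in the coordinates $y=u(x)$. There $h=L^TL$ and
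\[
\partial_{y^b}=\sum_cL^c_bX_c,\qquad X_cL=\beta_cL,\qquad\partial_{y^b}h=\sum_cL^c_b\,L^Tk_cL.
\]
Differentiating the last identity once or twice gives
\begin{equation}\label{eq:dh}
|\partial^ih|\le C|L|^{i+2}\kappa^i\quad(1\le i<\ell),\qquad|\partial^\ell h|\le C|L|^{\ell+2}\big(|Xz|+\kappa^\ell\big).
\end{equation}
At a point where $L=I$, the same computation gives
\begin{equation}\label{eq:normal}
\partial h=k,\qquad\partial^\ell h=Xz+O(\kappa^\ell).
\end{equation}
By conformal invariance, $|\Cu(\tilde g)|_{\tilde g}=e^{-\ell\lambda}|\Cu(g)|_g$. Since $|L|\le CN^2$, this and \eqref{eq:dh} prove \eqref{eq:hbounds}.

Fix a point $x_0$. Replacing $u$ by $L(x_0)u$ replaces $L$ by $LL(x_0)^{-1}$. It leaves $\lambda,\theta,\beta$ unchanged, and the coordinates remain harmonic. So we may assume $L(x_0)=I$ and use \eqref{eq:normal}. The first row of $L$ is constant and the coordinates are harmonic, so at $x_0$
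\begin{equation}\label{eq:constraints}
(k_c)_{11}=0,\qquad\sum_a(k_a)_{ab}=\tfrac12\tr k_b.
\end{equation}
As $x_0$ is arbitrary, this holds everywhere. Let $\V_1$ be the space of $n$-tuples of symmetric matrices satisfying \eqref{eq:constraints}. Put $\V:=\V_1$ if $\ell=2$ and $\V:=\R^n\otimes\V_1$ if $\ell=3$. Then $z$ takes values in $\V$.

For an array $Z=(Z_{c_1\dots c_\ell})$ of symmetric matrices, let $Z^{\mathrm{sym}}$ be its symmetrization in $c_1,\dots,c_\ell$. For $\zeta\in\V$ define
\[
\D(\xi)\zeta:=\Big(\xi\otimes\zeta-(\xi\otimes\zeta)^{\mathrm{sym}},\ A(I)(\xi\otimes\zeta)^{\mathrm{sym}}\Big).
\]
The array $\partial^\ell h$ is symmetric, and at $x_0$ we have $\Cu(h)=A(I)\partial^\ell h+O(\kappa^\ell)$ and $|\Cu(h)|=|\Cu(\tilde g)|_{\tilde g}$. So \eqref{eq:normal} implies \eqref{eq:system} at $x_0$.

Finally, let $\xi\ne0$ and $\D(\xi)\zeta=0$. Then $\xi\otimes\zeta$ is symmetric, so $\zeta=\xi^{\otimes(\ell-1)}\otimes S$ for a symmetric matrix $S$. By \eqref{eq:constraints} and the second component of $\D$, the matrix $S$ satisfies the assumptions of Lemma~\ref{la:symbol}. Hence $\zeta=0$.
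\end{proof}

\begin{proof}[Proof of Proposition~\ref{pr:cz}]
Put $a:=E^{-1}$. It takes values in a compact set of invertible matrices, and $[a]_{\BMO}\le C\eps$ by Proposition~\ref{pr:frame}(b). For a constant matrix $a_0$ in this set, let $\D_{a_0}:=\sum_{c,i}(a_0)^i_c\,\D^c\partial_i$. Then $e^\lambda\D(X)\zeta(x)=\D_{a(x)}\zeta(x)$.

The symbol $\D(a_0^T\xi)$ is injective. Hence $\nabla\zeta=T_{a_0}\D_{a_0}\zeta$, where $T_{a_0}$ is the Fourier multiplier with symbol
\[
\xi\otimes\big(\D(a_0^T\xi)^*\D(a_0^T\xi)\big)^{-1}\D(a_0^T\xi)^*.
\]
This symbol is homogeneous of degree $0$ and smooth on the sphere, uniformly in $a_0$. Evaluating at $x$ with $a_0=a(x)$ gives
\[
\nabla\zeta(x)=T_{a(x)}\big(e^\lambda\D(X)\zeta\big)(x)+\sum_{c,i}T_{a(x)}\Big(\big(a^i_c(x)-a^i_c(\cdot)\big)\D^c\partial_i\zeta\Big)(x).
\]
Lemma~\ref{la:cfl}, applied on $L^t$ and on $L^{4n}$, yields
\[
\|\nabla\zeta\|_\tau\le C\|e^\lambda\D(X)\zeta\|_\tau+C\eps\|\nabla\zeta\|_\tau.
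\]
For small $\eps$ we absorb the last term.
\end{proof}

\section{An interpolation inequality for frames: Proof of Proposition~\ref{pr:interpolation}}\label{s:interpolation}

Fix $x$ and $R$, and let $\Mx$ be the value at $x$ of the maximal function in the statement. For $0<r\le R$ put
\[
B:=B(x,r),\qquad\rho=\rho(r):=r\,e^{\lambda_B}.
\]
We think of $\rho$ as the radius of $B$ in the metric $\tilde g$. For small $\eps$, Proposition~\ref{pr:frame}(a) gives
\begin{equation}\label{eq:rho}
\rho(r/2)\le2^{-1/2}\rho(r),\qquad\rho(r)\ge c\,r^2.
\end{equation}

\begin{lemma}\label{la:means}
For small $\eps$ and all $0<r\le R$,
\[
\rho\,|k(x)|+\rho^{\ell-1}|z(x)|\le C\big(\eps+\rho^\ell\Mx\big).
\]
\end{lemma}

\begin{proof}
\emph{Step 1: reduction to means.} Let $F$ be smooth. We have $|\nabla F|\le Ce^\lambda|XF|$ and $\|e^{\lambda-\lambda_B}\|_{s/(s-1),B}\le C$. So the Sobolev--Poincar\'e inequality gives
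\[
\|F-F_B\|_{\frac n{n-1},B}\le Cr\|\nabla F\|_{1,B}\le C\rho\|XF\|_{s,B}.
\]
Summing over the balls $B_j':=B(x,2^{-j}r)$ and using \eqref{eq:rho}, we get
\[
|F(x)-F_B|\le C\rho\sup_{j\ge0}\|XF\|_{s,B_j'}.
\]
For $F=z$ these inequalities yield
\begin{equation}\label{eq:zosc}
|z(x)-z_B|+\|z-z_B\|_{\frac n{n-1},B}\le C\rho\Mx.
\end{equation}
Suppose $\ell=3$, so that $Xk=z$. Since $s\le\frac n{n-1}$, estimate \eqref{eq:zosc} on $B_j'$ gives $\|z\|_{s,B_j'}\le|z(x)|+C\rho\Mx$. Therefore $|k(x)-k_B|\le C\rho\,(|z(x)|+\rho\Mx)$. For both values of $\ell$ it thus remains to prove
\begin{equation}\label{eq:goal}
\rho\,|k_B|+\rho^{\ell-1}|z_B|\le C\big(\eps+\rho^\ell\Mx\big).
\end{equation}

\emph{Step 2: the means.} Write points of $B$ as $x+r\omega$ with $\omega\in B_1$, and take derivatives and norms in $\omega$. Let $\hat L:=L(L^B)^{-1}$ and $\Theta:=e^{\lambda-\lambda_B}E$. By Proposition~\ref{pr:frame} and Lemma~\ref{la:bmo}(b),
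\begin{equation}\label{eq:close}
\|\hat L-I\|_{L^{2n}}+\|\Theta-E^B\|_{L^{2n}}\le C\eps.
\end{equation}
Since $\partial_{\omega^i}=\rho\sum_c\Theta^c_iX_c$, we have
\begin{equation}\label{eq:ode}
\partial_{\omega^i}\hat L=\sum_c\Theta^c_i\,(\rho\beta_c)\,\hat L,\qquad\partial_{\omega^i}(\rho\beta_d)=\sum_c\Theta^c_i\,\rho^2X_c\beta_d.
\end{equation}
Define the affine function $\psi=(\psi_d)$ by $\psi_d:=\rho(\beta_d)_B$ if $\ell=2$, and by
\[
\psi_d(\omega):=\rho(\beta_d)_B+\rho^2\sum_{c,i}(E^B)^c_i\,\omega^i\,(X_c\beta_d)_B\qquad\text{if }\ell=3.
\]
The number $|\psi|:=\sup_{B_1}|\psi(\omega)|$ is comparable to the left side of \eqref{eq:goal}. We claim that
\begin{equation}\label{eq:affine}
\|\rho\beta-\psi\|_{L^{n/(n-1)}}\le C\big(\eps|\psi|+\rho^\ell\Mx\big).
\end{equation}
For $\ell=2$ this is contained in \eqref{eq:zosc}. For $\ell=3$ the function $\rho\beta-\psi$ has mean zero. By \eqref{eq:zosc}, \eqref{eq:close} and the second identity in \eqref{eq:ode}, the $L^1$-norm of its gradient is bounded by the right side of \eqref{eq:affine}. So the claim follows from the Sobolev--Poincar\'e inequality.

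Now insert \eqref{eq:affine} and \eqref{eq:close} into the first identity in \eqref{eq:ode}. Since $|\Theta||\hat L|$ is bounded in $L^n$,
\[
\Big\|\partial_{\omega^i}\hat L-\sum_c(E^B)^c_i\,\psi_c\Big\|_{L^1}\le C\big(\eps|\psi|+\rho^\ell\Mx\big).
\]
Test this with $\chi$ and with $\omega^j\chi$, where $\chi\ge0$ is a fixed radial bump function on $B_1$. After an integration by parts, the terms with $\partial_{\omega^i}\hat L=\partial_{\omega^i}(\hat L-I)$ are $O(\eps)$ by \eqref{eq:close}. These moments determine an affine function, and $(E^B)^{-1}$ is bounded. Hence
\[
|\psi|\le C\big(\eps+\eps|\psi|+\rho^\ell\Mx\big),
\]
which gives \eqref{eq:goal} for small $\eps$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{pr:interpolation}]
The function $\rho(r)$ is continuous and tends to $0$ as $r\to0$. If $\rho(R)^\ell\Mx\ge\eps$, choose $r\le R$ with $\rho(r)^\ell\Mx=\eps$. Lemma~\ref{la:means} gives $\kappa(x)\le C\eps^{1/(\ell-1)}/\rho(r)$, and so
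\[
\kappa(x)^\ell\le C\eps^{1/(\ell-1)}\Mx\le C\eps^{1/2}\Mx.
\]
Otherwise take $r=R$. Then $\kappa(x)\le C/\rho(R)\le CR^{-2}$ by Lemma~\ref{la:means} and \eqref{eq:rho}.
\end{proof}

\appendix

\section{Facts on functions of bounded mean oscillation}\label{s:bmo}

Part (a) of the next lemma is the John--Str\"omberg theorem \cite{Sm}. Part (b) is the John--Nirenberg inequality. Part (c) follows from (b), which puts $e^{p\phi}$ in the class $A_{p/s}$, and from Muckenhoupt's theorem; see \cite{Gr}.

\begin{lemma}\label{la:bmo}
Let $\phi:\R^n\to\R$ be measurable.
\begin{enumerate}
\item[(a)] There is $c_n>0$ with the following property. If for every ball $B$ there is a constant $b$ with $|\{x\in B:|\phi-b|>\eta\}|\le c_n|B|$, then $[\phi]_{\BMO}\le C\eta$.
\item[(b)] For $p<\infty$ and $[\phi]_{\BMO}$ small in terms of $n,p$, we have $\|e^{|\phi-\phi_B|}-1\|_{p,B}\le C[\phi]_{\BMO}$ on every ball $B$.
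\item[(c)] For $1\le s<p<\infty$ and $[\phi]_{\BMO}$ small in terms of $n,s,p$, we have
\[
\|e^\phi M_s(e^{-\phi}F)\|_{L^p}\le C\|F\|_{L^p}.
\]
\end{enumerate}
\end{lemma}

We also use the Calder\'on--Zygmund and commutator estimates for variable kernels, in the form given by Chiarenza, Frasca and Longo \cite{CFL}.

\begin{lemma}\label{la:cfl}
Let $T^x$, $x\in\R^n$, be Fourier multipliers depending measurably on $x$. Suppose that their symbols are homogeneous of degree $0$ and that each derivative of the symbols is bounded on the unit sphere, uniformly in $x$. Then for $1<p<\infty$,
\[
\big\|T^xF(x)\big\|_{L^p(dx)}\le C\|F\|_{L^p},\qquad\big\|T^x\big((b(x)-b(\cdot))F\big)(x)\big\|_{L^p(dx)}\le C[b]_{\BMO}\|F\|_{L^p}.
\]
\end{lemma}

\end{document}
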